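\documentclass[a4paper,fontsize=11pt,parskip=half,abstract=true]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}

\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{\mathrm{C}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\Z}{\mathrm{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Gal}{\mathrm{Gal}}

\title{Defect classes and the center of a defect group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Sambale proved that the character table of a finite group determines the exponent of the center of a defect group $D$ of any $p$-block. We give a short proof which needs nothing from block theory beyond the definition of $D$ by means of a defect class, and which produces an explicit formula. Combined with block orthogonality, the same approach yields his criterion for $D$ to be cyclic, uniformly in $p$ and without the theory of cyclic or nilpotent blocks. We also recover his formula for the exponent of an abelian defect group.
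\end{abstract}

\section{Introduction}

Brauer's Problem~12 in \cite{Brauer} asks how much the character table $X(G)$ of a finite group $G$ reveals about a Sylow $p$-subgroup $P$. Among the things it is known to reveal are:
\begin{enumerate}[(1)]
\item whether $P$ is abelian (Kimmerle--Sandling~\cite{KS}).
\item whether $|P:P'|=p^2$, and whether $|P:\Z(P)|=p^2$ (Navarro--Sambale~\cite{NS}).
\item\label{sylow} the exponent of $\Z(P)$ (see \cite[Corollary~3.12]{Navarro2}).
\end{enumerate}

Sambale~\cite[Theorem~2]{Sambale} extended \eqref{sylow} to the defect group $D$ of an arbitrary $p$-block $B$. His proof uses Brauer's second main theorem and the elementary divisors of Cartan matrices to detect the major subsections of $B$. It then combines the fusion of these subsections with the Galois action on generalized decomposition numbers. To our knowledge, no simpler proof has appeared.

We observe that none of this machinery is required. The group $D$ is a Sylow $p$-subgroup of $\C_G(y)$ for a $p$-regular element $y$ whose column can be located in $X(G)$, and the idea behind \eqref{sylow} can be carried out inside $\C_G(y)$.

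To state the result, let $R$ be the ring of algebraic integers, and let $S$ be its localization at a fixed maximal ideal containing $p$. All congruences are taken modulo the maximal ideal of $S$. For $\chi\in\Irr(G)$ and $g\in G$ put
\[\omega_\chi(g):=\frac{|G:\C_G(g)|\,\chi(g)}{\chi(1)},\qquad a_B(g):=\frac{1}{|G|}\sum_{\psi\in\Irr(B)}\psi(1)\overline{\psi(g)}.\]
The conjugacy class of $y\in G$ is a \emph{defect class} of $B$ if $a_B(y)\not\equiv0$ and $\omega_\chi(y)\not\equiv0$ for $\chi\in\Irr(B)$. We define
\[\Omega(y):=\bigl\{x\in G:\ |\C_G(x)|_p=|\C_G(y)|_p\ \text{ and }\ \chi(x)\equiv\chi(y)\text{ for all }\chi\in\Irr(G)\bigr\},\]
where $n_p$ is the $p$-part of $n$. Let $\QQ_n$ be the $n$-th cyclotomic field, $m:=|G|/|G|_p$ and $\GG:=\Gal(\QQ_{|G|}|\QQ_m)$. By acting on the entries, $\GG$ permutes both the rows and the columns of $X(G)$. We write $f(x)$ for the length of the $\GG$-orbit of the column of $x$.

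\begin{Thm}\label{main}
For every $p$-block $B$ of a finite group $G$ with defect group $D$, the number $\exp(\Z(D))$ can be computed from $X(G)$. Explicitly, if $D\ne1$ and $y$ lies in a defect class of $B$, then
\[\boxed{\exp(\Z(D))=p\max_{x\in\Omega(y)}f(x)_p.}\]
\end{Thm}

In particular, $X(G)$ detects whether $D$ is cyclic. Sambale~\cite[Theorem~1]{Sambale} also expressed this in terms of the $\GG$-orbits on $\Irr(B)$, the \emph{families of $p$-conjugate characters} (see \cite{RSV} for a related criterion for principal blocks and $p\le3$).

\begin{Thm}\label{cyclic}
A defect group $D$ of $B$ of order $p^d>1$ is cyclic if and only if $p^{d-1}$ divides the length of some $\GG$-orbit on $\Irr(B)$.
\end{Thm}

The existence of such an orbit for cyclic $D$ can be extracted from Dade's theory~\cite{Dade}. In \cite{Sambale} it is deduced from the Brou\'e--Puig theorem~\cite{BP} for $p=2$, and from nilpotent Brauer correspondents and Brauer's permutation lemma for odd $p$. We obtain it for all primes from one computation with the block orthogonality relation.

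The same setup applies to the field $\QQ(B)$ generated by the values of the characters in $B$. For abelian $D$, the following bounds coincide and give the formula of \cite[Theorem~3]{Sambale}.

\begin{Thm}\label{field}
If $B$ has defect group $D\ne1$, then
\[\exp(\Z(D))\le p\,|\QQ(B):\QQ(B)\cap\QQ_m|_p\le\exp(D).\]
\end{Thm}

The other results of \cite{Sambale}, on isomorphism types, tame blocks and nilpotent blocks, are not treated here. No result of that paper is used below.

\section{Proofs}

We denote the order of $g\in G$ by $o(g)$, its $p$-part by $g_p$, and Euler's function by $\varphi$. Every $\gamma\in\GG$ raises the $p$-power roots of unity in $\QQ_{|G|}$ to the $k$-th power for some $k$ prime to $p$, and every such $k$ occurs. These roots of unity are all congruent to $1$. Hence, if a $p$-element $u$ commutes with a $p$-regular element $y$, simultaneous diagonalization gives
\begin{equation}\label{basic}
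\chi(uy)\equiv\chi(y)\qquad\text{and}\qquad\gamma(\chi(uy))=\chi(u^ky)\qquad(\chi\in\Irr(G)).
\end{equation}
For Theorem~\ref{main} we only need the facts by which blocks and defect groups are introduced in \cite[Chapters~3 and~4]{Navarro}:
\begin{enumerate}
\item[(B1)] Two characters $\chi,\psi\in\Irr(G)$ belong to the same block if and only if $\omega_\chi(g)\equiv\omega_\psi(g)$ for all $g\in G$. The coefficients of the block idempotent $e_B=\sum_ga_B(g)g$ lie in $S$, and $a_B(g)=0$ unless $g$ is $p$-regular.
\item[(B2)] Every block $B$ has a defect class. If $y$ lies in one, then the Sylow $p$-subgroups of $\C_G(y)$ are defect groups of $B$.
\end{enumerate}

The next proposition does not involve blocks, and its case $y=1$ is \eqref{sylow}. The induced function in the proof is the one familiar from Brauer--Tate~\cite{BT}. Its use for recognizing $p$-regular parts is standard (cf.\ \cite[Theorem~7.16]{Navarro2}).

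\begin{Prop}\label{key}
Let $y\in G$ be $p$-regular, and let $P$ be a Sylow $p$-subgroup of $H:=\C_G(y)$.
\begin{enumerate}[(i)]
\item $\Omega(y)$ consists of the conjugates of the elements $zy$ with $z\in\Z(P)$.
\item If $z\in\Z(P)$, then $f(zy)_p=\varphi(o(z))_p$.
\end{enumerate}
\end{Prop}

\begin{proof}
(i) Let $\delta$ be the class function on $P\times\langle y\rangle$ which equals $o(y)$ on $Py$ and $0$ elsewhere. Since
\[\delta=\sum_{\mu\in\Irr(\langle y\rangle)}\overline{\mu(y)}\,(1_P\times\mu),\]
the induced function $\delta^G$ is an $R$-linear combination of $\Irr(G)$. The only $p$-regular element of $Py$ is $y$, so $\delta^G(y)=|H:P|$. For $x\in\Omega(y)$ it follows that $\delta^G(x)\equiv|H:P|\not\equiv0$. Thus $x$ is conjugate to an element of $Py$.

Now let $u\in P$. Then $\C_G(uy)=\C_H(u)$. By \eqref{basic}, we have $uy\in\Omega(y)$ if and only if $u$ centralizes a Sylow $p$-subgroup of $H$. By Sylow's theorem, this means that $u$ is $H$-conjugate to an element of $\Z(P)$.

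(ii) By \eqref{basic}, $f(zy)$ is the number of $G$-classes containing an element $wy$ with $\langle w\rangle=\langle z\rangle$. Two such elements $wy$ and $w'y$ are conjugate in $G$ if and only if $w$ and $w'$ are conjugate in $H$, and hence in $\N_H(\langle z\rangle)$. As $\N_H(\langle z\rangle)/\C_H(z)$ acts freely on the generators of $\langle z\rangle$, we get
\[f(zy)=\frac{\varphi(o(z))}{|\N_H(\langle z\rangle):\C_H(z)|}.\]
The denominator is prime to $p$, because $P\le\C_H(z)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The second orthogonality relation gives all centralizer orders. So $X(G)$ determines the numbers $\omega_\chi(g)$, the blocks, the numbers $a_B(g)$, and thereby the column of some $y$ in a defect class of $B$. It also determines the columns belonging to $\Omega(y)$ and their orbit lengths.

By (B1) and (B2), $y$ is $p$-regular and we may take $D$ to be a Sylow $p$-subgroup of $\C_G(y)$. If $p\nmid|\C_G(y)|$, then $D=1$. Otherwise $\Z(D)\ne1$, and Proposition~\ref{key} yields
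\[\max_{x\in\Omega(y)}f(x)_p=\max_{z\in\Z(D)}\varphi(o(z))_p=\frac{\exp(\Z(D))}{p}.\qedhere\]
\end{proof}

The factor $y$ cannot be dropped. For instance, the non-principal $2$-block of the dihedral group of order $24$ has $o(y)=3$ and $D=\langle z\rangle\cong C_4$. The column of $z$ is rational, whereas $f(zy)=2$.

For the remaining two theorems we use three more textbook facts (see \cite[Chapter~4 and Corollaries~5.9 and~5.11]{Navarro}). The last two are consequences of Brauer's second main theorem. From now on, $\chi$ always runs through $\Irr(B)$.
\begin{enumerate}
\item[(B3)] $|G:D|_p$ divides $\chi(1)$.
\item[(B4)] $\chi(g)=0$ unless $g_p$ is conjugate to an element of $D$.
\item[(B5)] $\sum_\chi\overline{\chi(g)}\chi(h)=0$ unless $g_p$ and $h_p$ are conjugate (block orthogonality).
\end{enumerate}
Note that $\GG$ permutes $\Irr(B)$, since it fixes all character values on $p$-regular elements. Moreover, (B4) implies
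\begin{equation}\label{upper}
\QQ(B)\subseteq\QQ_{\exp(D)m}.
\end{equation}

We keep $y$ and $D\le\C_G(y)$ as in the last proof. For a linear character $\lambda$ of $D$ and $u,v\in D$ we set
\[c_\chi(\lambda):=\frac{1}{|D|}\sum_{w\in D}\chi(wy)\overline{\lambda(w)},\qquad s(u,v):=\frac{1}{|D|}\sum_\chi\overline{\chi(uy)}\chi(vy).\]
Fourier coefficients of this kind are a classical tool in block theory. In a module affording $\chi$, the number $c_\chi(\lambda)$ is the trace of $y$ on the $\lambda$-eigenspace of $D$. Hence $c_\chi(\lambda)\in R\cap\QQ_m$. By (B5), $s(u,v)=0$ unless $o(u)=o(v)$. The definitions give
\begin{equation}\label{fourier}
\sum_\chi\overline{c_\chi(\lambda)}\,\chi(vy)=\sum_{u\in D}\lambda(u)s(u,v).
\end{equation}

\begin{Lem}\label{unit}
The number $s(1,1)$ is a unit of $S$.
\end{Lem}

\begin{proof}
Let $K$ be the class of $y$, and let $\omega:=\omega_\psi(y)$ for some $\psi\in\Irr(B)$. By (B3), $\chi(1)/|K|\in S$. So (B1) gives $\chi(y)=\omega_\chi(y)\chi(1)/|K|\equiv\omega\chi(1)/|K|$. Using \eqref{fourier} and (B1), we find
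\begin{align*}
s(1,1)&=\sum_\chi\overline{c_\chi(1_D)}\,\chi(y)\equiv\frac{\omega}{|K|}\sum_\chi\overline{c_\chi(1_D)}\,\chi(1)\\
&=\frac{\omega|G|}{|K||D|}\sum_{u\in D}a_B(uy)=\omega\,|\C_G(y):D|\,a_B(y).
\end{align*}
All three factors on the right are units.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cyclic}]
For non-cyclic $D$ we argue as in \cite{Sambale}. Here $d\ge2$ and $\exp(D)\le p^{d-1}$. By \eqref{upper}, every orbit length divides $\varphi(p^{d-1})$ and is therefore not divisible by $p^{d-1}$.

Let $D$ be cyclic, let $U\le D$ be the subgroup of order $p$, and let $\Lambda$ be the set of faithful characters in $\Irr(D)$. Subtracting the trace of $y$ on the $U$-fixed points from its full trace, we obtain
\[n_\chi:=\sum_{\lambda\in\Lambda}c_\chi(\lambda)=\chi(y)-\frac{1}{p}\sum_{v\in U}\chi(vy).\]
Choose extensions $\lambda_1,\ldots,\lambda_p\in\Irr(D)$ of the $p$ linear characters of $U$, and put $t_\chi:=\sum_ic_\chi(\lambda_i)\in R$. The character $\sum_i\lambda_i$ has degree $p$ and vanishes on all elements of order $p$ in $D$. So \eqref{fourier} shows that $\sum_\chi\overline{t_\chi}\,\chi(vy)$ equals $p\,s(1,1)$ for $v=1$, and $0$ for $1\ne v\in U$. Consequently,
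\[\sum_\chi\overline{t_\chi}\,n_\chi=(p-1)s(1,1)\not\equiv0\]
by Lemma~\ref{unit}. Thus we can fix $\chi\in\Irr(B)$ with $n_\chi\not\equiv0$.

Let $\GG_\chi$ be the stabilizer of $\chi$. The abelian group $\GG$ is transitive on $\Lambda$. Hence all $\GG_\chi$-orbits on $\Lambda$ have the same length $r$, and their number $|\Lambda|/r$ divides $|\GG:\GG_\chi|$. For $\gamma\in\GG_\chi$ we have
\[c_\chi(\lambda^\gamma)=\gamma(c_\chi(\lambda))=c_\chi(\lambda),\]
because $c_\chi(\lambda)\in\QQ_m$. Therefore $n_\chi\in rR$, which forces $p\nmid r$. Since $|\Lambda|=p^{d-1}(p-1)$, the orbit length $|\GG:\GG_\chi|$ is divisible by $p^{d-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{field}]
Let $\mathcal{N}$ be the kernel of the action of $\GG$ on $\Irr(B)$. Then
\[|\GG:\mathcal{N}|=|\QQ(B)\QQ_m:\QQ_m|=|\QQ(B):\QQ(B)\cap\QQ_m|,\]
and the upper bound follows from \eqref{upper}.

For the lower bound, take $z\in\Z(D)$ of maximal order. Let $\gamma\in\mathcal{N}$ be a $p$-element, with $k$ as in \eqref{basic}. It suffices to show that $z^k=z$. For then the Sylow $p$-subgroup of $\mathcal{N}$ lies in the kernel of the epimorphism $\GG\to\Aut(\langle z\rangle)$, so that $|\GG:\mathcal{N}|_p\ge o(z)/p$.

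Let $L^+$ be the class sum of $zy$. For $u\in D$, the coefficient of $uy$ in $L^+e_B\in SG$ is $s(u,z)/|\C_G(zy):D|$. Thus $s(u,z)\in S$. By \eqref{fourier}, \eqref{basic} and Lemma~\ref{unit},
\[\sum_{\substack{u\in D\\o(u)=o(z)}}s(u,z)=\sum_\chi\overline{c_\chi(1_D)}\,\chi(zy)\equiv\sum_\chi\overline{c_\chi(1_D)}\,\chi(y)=s(1,1)\not\equiv0.\]
Since $\gamma$ fixes every $\chi\in\Irr(B)$, we have $s(u^k,z)=s(u,z)$ by \eqref{basic}. The permutation $u\mapsto u^k$ has $p$-power order, so it must fix some $u$ with $o(u)=o(z)$; otherwise the sum on the left would lie in $pS$. Hence $o(z)$ divides $k-1$, as required.
\end{proof}

\end{document}
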